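# Nanopterons in arbitrary FPUT dimers: the minimal ripple amplitude and the absence of solitary waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct long-wave nanopterons in every analytic Fermi–Pasta–Ulam–Tsingou dimer with a nondegenerate KdV limit, without assuming any symmetry. The threshold ripple amplitude for their existence is $(\Theta+o(1))e^{-\pi\omega/\varepsilon}$, where the Stokes constant $\Theta$ is given by a Volterra equation. For any fixed pair of springs, $\Theta\neq0$ outside a discrete set of mass ratios. When $\Theta\ne0$, there is no solitary wave near the KdV soliton.

## 1. Introduction

A dimer is a lattice
$$m_j\ddot u_j=V_j'(u_{j+1}-u_j)-V_{j-1}'(u_j-u_{j-1}),\qquad m_{j+2}=m_j>0,\quad V_{j+2}=V_j. \tag{1}$$
It is a *mass dimer* if $V_1=V_2$ and a *spring dimer* if $m_1=m_2$. These two classes have a reflection symmetry. A *nanopteron* is a traveling wave made of a localized core and small periodic ripples. Below, the core has width $1/\varepsilon$ and the ripples have wave number close to $\omega$.

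### Previous results

- Faver and Wright [2] and Faver [3] constructed nanopterons in mass and spring dimers. Their ripples are $O(\varepsilon^\infty)$ and might vanish.
- Faver and Hupkes [1], using Lombardi's theory [7], obtained nonzero ripples in the same two classes. Their amplitudes range from order $\varepsilon^2$ down to order $e^{-b\omega/\varepsilon}$, for fixed $b<\pi$. Their position profiles may grow linearly.
- Deng and Sun [4] obtained bounded position profiles for the mass dimer with quadratic force, with ripples of order $\varepsilon^4$.
- Without symmetry, Faver, Hupkes and Wright [5] constructed periodic waves.

Nanopterons in general dimers are posed as an open problem in [1, §5] and [5]. Nonexistence of solitary waves is Question 1 of [1], and is still listed as open in [6].

For analytic Hamiltonian systems in $\mathbb R^4$ with the same resonance, Gelfreich and Lerman [8] give an asymptotic splitting formula with a sketch of proof. Jézéquel, Bernard and Lombardi [9] construct homoclinic orbits with several loops.

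### Setting

Let $V_j$ be real analytic near $0$, with $V_j'(0)=0$ and $V_j''(0)>0$. Products and powers of vectors are componentwise, and $\mathbf 1=(1,1)$. Write the inverse force laws as
$$\big((V_1')^{-1}(F_1),(V_2')^{-1}(F_2)\big)=GF+n(F),\qquad n(F)=\sum_{l\ge2}Q_lF^l,$$
with diagonal matrices $G=\operatorname{diag}(g_1,g_2)$ and $Q_l$. Choose units in which $m_1+m_2=g_1+g_2=2$, and put $Q=Q_2$. Our only further assumption is
$$\nu:=\tfrac12\operatorname{tr}Q\ne0 .$$
This says that the KdV nonlinearity does not vanish. It is the condition $\beta+\kappa^3\neq0$ of [1].

Let $x_0=0$ and $x_j-x_{j-1}=m_j$. We seek waves with $V_j'(u_{j+1}-u_j)=F_j(x_j-ct)$ and $F_{j+2}=F_j$. With $D=-i\partial_x$ and $m=m_1m_2/2$, the equations for the relative displacements become
$$mc^2\,(GF+n(F))''+L(D)F=0, \tag{2}$$
$$L(k)=\begin{pmatrix}1&-\beta(k)\\-\beta(-k)&1\end{pmatrix},\qquad \beta(k)=\tfrac12\big(m_1e^{im_2k}+m_2e^{-im_1k}\big).$$

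Put
$$\gamma=\tfrac14m_1m_2g_1g_2\le\tfrac14,\qquad \delta=\tfrac13-\gamma,\qquad A=-\frac{3\delta}{2\nu},\qquad \phi(k)=\frac{k^2-\sin^2k}{k^4}.$$
Let $\omega>0$ be the unique solution of $\phi(\omega)=\gamma$ (see §2). We parametrize the near-sonic speeds by
$$c^2+\gamma\varepsilon^2c^4=\varepsilon^{-2}\sinh^2\varepsilon,$$
so that $c^2=1+\delta\varepsilon^2+O(\varepsilon^4)$. The KdV soliton is
$$\Sigma(x)=A\varepsilon^2\sigma(\varepsilon x)\mathbf 1,\qquad \sigma(X)=\operatorname{sech}^2(X/2).$$

In §3 we construct periodic solutions of (2),
$$R_a(x)=2a\operatorname{Re}(\mathbf e\,e^{i\Omega x})+O(a^2),\qquad \Omega=\omega+O(\varepsilon^2),$$
whose strain $\mathbf 1\cdot(GR_a+n(R_a))$ has mean zero. The vector $\mathbf e\neq0$ is defined in (5). Given $\theta\in(0,1)$ and $\eta>0$, a *nanopteron of amplitude $a$* is a solution of (2) such that, for some shifts $\tau_\pm$,
$$|F(x)-\Sigma(x)-R_a(x+\tau_\pm)|\le\eta\,\varepsilon^2e^{-\theta\varepsilon|x|}\qquad(\pm x\ge0). \tag{3}$$

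### New results

**Theorem 1.** *Fix a dimer with $\nu\ne0$, and $\theta\in(0,1)$. There are $\eta,C,\varepsilon_0>0$ and numbers $a_\varepsilon\ge0$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

*(a) If $(1+C\varepsilon)a_\varepsilon<a\le\eta\varepsilon^2$, there are at least two nanopterons of amplitude $a$ that are not translates of each other. They satisfy (3) with $C\varepsilon^3$ in place of $\eta\varepsilon^2$. Each comes from a bounded solution of (1) with $u_{j+2}(t+2/c)=u_j(t)$ and*
$$u_j(t)=2A\varepsilon\tanh\big(\varepsilon(x_j-ct)/2\big)+O(\varepsilon^2)\quad\text{uniformly in }j,t.$$

*(b) If $0\le a<(1-C\varepsilon)a_\varepsilon$, there is no nanopteron of amplitude $a$.*

*(c) With the constant $\Theta\geq0$ defined in (17),*
$$a_\varepsilon=(\Theta+o(1))\,e^{-\pi\omega/\varepsilon}\qquad(\varepsilon\to0).$$

**Theorem 2.** *Fix any springs with $\nu\ne0$. The mass ratios $m_1/m_2$ for which $\Theta=0$ have no accumulation point in $(0,\infty)$. The same holds for the ratios $g_1/g_2$ when the masses and $n$ are fixed.*

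**Corollary 3.** *If $\Theta\ne0$, there is $\eta'>0$ such that, for all small $\varepsilon$, equation (2) has no solution with $\sup|F-\Sigma|\le\eta'\varepsilon^2$ and $F(\pm\infty)=0$.*

Theorem 1 removes the symmetry assumption of [1] and the possible linear growth. It also reaches the endpoint $b=\pi$, with the exact prefactor and a matching lower bound. Corollary 3 answers Question 1 of [1] for all but a discrete set of mass ratios: the ripples of [2] do not vanish.

Exceptional parameters do occur, since $\Theta=0$ for a monatomic lattice. We do not determine the exceptional set, and we make no claim about waves with several humps.

### Method

We replace symmetry by an area-preserving map that sends the ripple at $-\infty$ to the ripple at $+\infty$. This idea comes from finite-dimensional Hamiltonian dynamics [9, 10]. Part (c) is a rigorous version of the formal wave-number method of Akylas and Yang [11]. For Theorem 2 we continue $\Theta$ to complex masses. There the problem degenerates to that of the fifth-order KdV equation, whose Stokes constant is nonzero by positivity (compare [12, 13]).

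We write $\hat f(k)=\int e^{-ikx}f\,dx$ and $\|f\|_\vartheta=\operatorname{ess\,sup}e^{\vartheta\varepsilon|x|}|f(x)|$. Constants $C$ may depend on the lattice and on $\theta$, but not on the small parameters.

## 2. Linear theory

Let $E(k)=L(k)-mc^2k^2G$ and $B=\frac12\operatorname{adj}E$. Since $1-\beta(k)\beta(-k)=2m\sin^2k$, we have
$$\det E=-2mc^2k^2d(k),\qquad d(k)=1-\gamma c^2k^2-\frac{\sin^2k}{c^2k^2}.$$
Formally, (2) reads $F=M(D)n(F)$ with
$$M(k)=mc^2k^2E(k)^{-1}=-B(k)/d(k).$$
For real $k$, the matrix $M(k)$ is Hermitian and $M(-k)=\overline{M(k)}$. We write $M_0,B_0,d_0$ for the values at $\varepsilon=0$. Then $d_0=k^2(\phi-\gamma)$.

**The poles of $M$.** We have $\phi(k)=\frac13-\frac2{45}k^2+\cdots$ and $\phi'(k)=-\varpi(2k)/(2k^5)$, where $\varpi(t)=t^2+t\sin t-4+4\cos t$. Now $\varpi(0)=\varpi'(0)=0$ and
$$\Big(\frac{\varpi'(t)}{2+\cos t}\Big)'=\frac{(1-\cos t)^2}{(2+\cos t)^2}.$$
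Hence $\phi'<0$ on $(0,\infty)$. So the real zeros of $d_0$ are a double zero at $0$ and simple zeros at $\pm\omega$.

By Rouché's theorem there is $y_1\in(0,1)$ such that, for small $\varepsilon$, the only zeros of $d$ in $|\operatorname{Im}k|\le y_1$ are $\pm i\varepsilon$ and $\pm\omega_\varepsilon$. Here $\omega_\varepsilon=\omega+O(\varepsilon^2)$ is real and $d'(\omega_\varepsilon)<0$. At infinity in this strip, $M+G^{-1}=O(k^{-2})$.

Let $\Pi=\frac12\mathbf 1\mathbf 1^T$. Since $\beta=1+O(k^2)$, we have $B=\Pi+O(k^2)$. Near $k=0$, therefore,
$$M(k)=-\frac{\Pi+O(|k|^2+\varepsilon^2)}{\delta(k^2+\varepsilon^2)}. \tag{4}$$

Since $m\le\frac12$, we have $\phi(m^{-1/2})=m(1-m\sin^2m^{-1/2})>m/2\ge\gamma$. Thus $m\omega^2>1$, and $\operatorname{tr}B(\omega_\varepsilon)=1-mc^2\omega_\varepsilon^2<0$. Also $\det B(\omega_\varepsilon)=0$. So there is $\mathbf e=\mathbf e_\varepsilon\neq0$, continuous in $\varepsilon\geq0$, with
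$$\mathbf e\mathbf e^*=B(\omega_\varepsilon)/d'(\omega_\varepsilon),\qquad E(\omega_\varepsilon)\mathbf e=0. \tag{5}$$

Define Fourier multipliers
$$\mathcal A=M+\frac{\mathbf e\mathbf e^*}{k-\omega_\varepsilon}-\frac{\bar{\mathbf e}\mathbf e^T}{k+\omega_\varepsilon},\qquad \mathcal R=-\frac{\Pi}{\delta(k^2+\varepsilon^2)},\qquad\mathcal B=\mathcal A-\mathcal R.$$
Subtract $(\mathbf e\mathbf e^*-\bar{\mathbf e}\mathbf e^T)k/(1+k^2)$ from $\mathcal A+G^{-1}$ and shift the inversion contour to $\operatorname{Im}k=\pm y_1$. By (4), this gives $\mathcal Ah=-G^{-1}h+K*h$, where $K$ is real, $K(-x)=K(x)^T$, and
$$K(x)=-\frac{e^{-\varepsilon|x|}}{2\delta\varepsilon}\Pi+O\big(\varepsilon e^{-\varepsilon|x|}+e^{-y_1|x|}\big). \tag{6}$$
For fixed $\vartheta\in[0,1)$, it follows that $\mathcal R=O(\varepsilon^{-2})$ and $\mathcal B=O(1)$ as operators in $\|\cdot\|_\vartheta$.

**Lemma 4.** *Bounded real functions $F,h$ satisfy $mc^2(GF+h)''+L(D)F=0$ if and only if there are $p\in\mathbb R$ and $\zeta:\mathbb R\to\mathbb C$ with*
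$$F=\mathcal Ah+2\operatorname{Re}(\zeta\mathbf e)+p\mathbf 1,\qquad\zeta'=i\omega_\varepsilon\zeta-i\mathbf e^*h. \tag{7}$$
*In that case $\zeta$ is bounded. If $F,h\to0$ at one end of $\mathbb R$, then $p=0$ and $\zeta\to0$ at that end.*

*Proof.* Let $\zeta$ be any solution of the differential equation, that is, of $(D-\omega_\varepsilon)\zeta=-\mathbf e^*h$. Since $E(k)\mathbf e/(k-\omega_\varepsilon)$ is smooth,
$$E(D)\big(\mathcal Ah+2\operatorname{Re}(\zeta\mathbf e)\big)=mc^2D^2h.$$
This proves sufficiency.

Conversely, a tempered solution of $E(D)f=0$ is annihilated by $\det E(D)$. Since $E'(0)=0$, the real ones are $(p+p_1x)\mathbf 1+2\operatorname{Re}(z\mathbf ee^{i\omega_\varepsilon x})$. Absorbing $z$ into $\zeta$, we get
$$F-\mathcal Ah=2\operatorname{Re}(\zeta\mathbf e)+(p+p_1x)\mathbf 1.$$
On $I=[x,x+2\pi/\omega_\varepsilon]$ we have $\zeta(x+t)=e^{i\omega_\varepsilon t}\zeta(x)+O(\sup_I|h|)$. Taking the zeroth and first Fourier coefficients on $I$ gives $p_1=0$ and
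$$|p|+|\zeta(x)|\le C\sup_I(|F-\mathcal Ah|+|h|).$$
The remaining claims follow. ∎

**Two conservation laws.** For two solutions $(F_i,h_i,\zeta_i)$ of (7) with $p=0$ and polynomial growth, put
$$W(x)=2\operatorname{Im}(\bar\zeta_1\zeta_2)(x)+\iint_{s<x<t}\big[h_1(s)\cdot K(s-t)h_2(t)-h_2(s)\cdot K(s-t)h_1(t)\big]\,ds\,dt.$$
The double integral has derivative $h_1\cdot\mathcal Ah_2-h_2\cdot\mathcal Ah_1$. The first term has derivative $2h_1\cdot\operatorname{Re}(\zeta_2\mathbf e)-2h_2\cdot\operatorname{Re}(\zeta_1\mathbf e)$. Hence
$$W'=h_1\cdot F_2-h_2\cdot F_1. \tag{8}$$

Now take one solution of (7) with bounded derivatives, and form $W$ from $(F-p\mathbf 1,h,\zeta)$ and $(F',h',\zeta')$. Let $\nabla\mathcal N=n$ with $\mathcal N(0)=0$. By (8),
$$H:=\tfrac12W+\tfrac12h\cdot(F-p\mathbf 1)-\mathcal N(F)\qquad\text{satisfies}\qquad H'=(h-n(F))\cdot F'. \tag{9}$$

**The linearized KdV operator.** From $\sigma-\sigma''=\frac32\sigma^2$ we get $\mathcal R(Q\Sigma^2)=\Sigma$. The matrix $\Pi_Q=\nu^{-1}\Pi Q$ is a projection onto the span of $\mathbf 1$. Put $\psi(x)=\sigma'(\varepsilon x)\mathbf 1$ and
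$$Tv=\mathcal R(2Q\Sigma v),\qquad\mathcal L(v,\lambda)=\Big(v-Tv-\varepsilon^2\lambda\mathcal R\psi,\ \varepsilon\!\int v\cdot\psi\Big).$$

**Lemma 5.** *For $\vartheta\in[0,1)$, the operator $\mathcal L$ is invertible in the norm $\|v\|_\vartheta+|\lambda|$, uniformly in $\varepsilon$.*

*Proof.* In the variable $X=\varepsilon x$ we have $Tv=3(1-\partial_X^2)^{-1}\sigma\Pi_Qv$. So $\mathcal L$ is independent of $\varepsilon$ and is a compact perturbation of the identity.

An element of its kernel has $v=u\mathbf 1$, where $u$ decays and $u-u''-3\sigma u=-\lambda\sigma'/\delta$. Pairing with $\sigma'$ gives $\lambda=0$. Then $u$ is a multiple of $\sigma'$, and the constraint gives $u=0$. ∎

## 3. Periodic waves

Periodic waves without symmetry were first found in [5], and we use the orthogonality argument of that paper. We need the following parametrization.

**Lemma 6.** *Let $\eta$ be small. For $z\in\mathbb C$ and $p\in\mathbb R$ with $|z|,|p|\le2\eta\varepsilon^2$, system (7) with $h=n(F)$ has a periodic solution $(F,\zeta)=(P_{z,p},Z_{z,p})$. Rotating $z$ translates this solution. It is continuous in $(z,p)$, and $C^1$ in $(z,p)$ for $z\ne0$, with*
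$$|P|+|Z|\le C(|z|+|p|),\qquad|\partial_{z,p}P|+|\partial_{z,p}Z|\le C(1+\varepsilon|x|).$$
*The function $q(z,p)=Z_{z,p}(0)-z$ has Lipschitz constant at most $C\varepsilon^2$. For $0\le a\le\eta\varepsilon^2$ there is $p_a$ with $|p_a|\le a$ such that $R_a:=P_{a,p_a}$ has the properties stated in §1.*

*Proof.* Seek $P=f\mathbf 1+a\Psi(\Omega x)$, where $\Psi\in H^2(\mathbb R/2\pi\mathbb Z)$ has mean zero. Subscripts $l$ denote Fourier coefficients. Write
$$h=n(f\mathbf 1+a\Psi)=n(f\mathbf 1)+a\tilde h,\qquad\tilde h=\int_0^1n'(f\mathbf 1+sa\Psi)\Psi\,ds.$$
Put $M^{(l)}=M(l\Omega)$ for $|l|\ge2$, and $M^{(1)}=\overline{M^{(-1)}}=M(\Omega)+\mathbf e\mathbf e^*/(\Omega-\omega_\varepsilon)$. For $|\Omega-\omega_\varepsilon|\le\omega/4$, these Hermitian matrices and their first two $\Omega$-derivatives are bounded uniformly in $l$ and $\varepsilon$. Hence
$$\Psi=2\operatorname{Re}(\mathbf ee^{it})+\sum_{l\ne0}M^{(l)}\tilde h_le^{ilt},\qquad\Omega=\omega_\varepsilon-\operatorname{Re}(\mathbf e^*\tilde h_1)$$
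is a contraction for small $(a,f)$, uniformly in $\varepsilon$. Its solution is $C^1$ in $(a,f)$, with bounded derivatives.

For $a\neq0$, the identity $\int n(P)\cdot P'=0$ over a period gives $\int\tilde h\cdot\Psi'=0$. The Hermitian terms contribute nothing to this integral, so $\mathbf e^*\tilde h_1$ is real. Therefore (7) holds with
$$Z=ae^{i\Omega x}-\sum_{l\ne1}\frac{\mathbf e^*h_l}{l\Omega-\omega_\varepsilon}e^{il\Omega x},\qquad p=f+\frac{\mathbf 1\cdot h_0}{2d(0)}.$$
Here $d(0)\sim\delta\varepsilon^2$, and $h_0=O(a^2+f^2)$ has gradient $O(|a|+|f|)$. For small $\eta$, the last equation therefore determines $f=O(|a|+|p|)$ as a $C^1$ function of $(a,p)$ with bounded derivatives.

For $z=ae^{i\varphi}$, replace $\Omega x$ by $\Omega x+\varphi$. The estimates follow by differentiating these formulas.

Zero mean strain means $2f+\mathbf 1\cdot h_0=0$. This has a solution $f=O(a^2)$, which gives $|p_a|\le Ca^2\varepsilon^{-2}\le a$. ∎

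## 4. The scattering map

We first solve (7) with a Lagrange multiplier $\lambda$:
$$h=n(F)+\varepsilon^2\lambda\psi,\qquad\int F\cdot\psi=0. \tag{10}$$
Let $(\mathcal P,\mathcal Z)$ equal $(P_{z,p},Z_{z,p})$ on $x<0$ and $(P_{z',p},Z_{z',p})$ on $x>0$. Write
$$F=\Sigma+\mathcal P+v,\qquad w=h-n(\mathcal P),\qquad w_1=w-Q\Sigma^2-2Q\Sigma v-\varepsilon^2\lambda\psi.$$
Define
$$\mathcal Iw(x)=-i\int_{\pm\infty}^xe^{i\omega_\varepsilon(x-s)}\mathbf e^*w(s)\,ds\qquad(\pm x>0).$$
Finally, let $\mathcal C$ equal $K*(n(\mathcal P)-n(P_{z,p}))$ on $x<0$ and $K*(n(\mathcal P)-n(P_{z',p}))$ on $x>0$.

Suppose $\|v\|_\theta<\infty$. Then (7) and (10), together with $\zeta-\mathcal Z\to0$ at both ends, are equivalent to $\zeta=\mathcal Z+\mathcal Iw$ and
$$\begin{aligned}\mathcal L(v,\lambda)&=\Big(\mathcal Rw_1+\mathcal Bw+2\operatorname{Re}(\mathbf e\,\mathcal Iw)+\mathcal C,\ -\varepsilon\!\int\mathcal P\cdot\psi\Big),\\ z'&=z+q(z,p)-q(z',p)-i\mathbf e^*\hat w(\omega_\varepsilon).\end{aligned} \tag{11}$$
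The second line expresses continuity of $\zeta$ at $0$. For a small solution, Lemma 4 gives $GF+h\in W^{2,\infty}$. By iteration, $F$ is smooth with bounded derivatives.

**Proposition 7.** *Choose $\varrho$ small, then $\eta$ small, then $\varepsilon$ small. For $|z|,|p|\le\eta\varepsilon^2$, system (11) has a unique solution with*
$$\|v\|_\theta+|\lambda|\le\varrho\varepsilon^2,\qquad|z'|\le2\eta\varepsilon^2. \tag{12}$$
*Write $z'=S_p(z)=z+y(z,p)$. Then $|y|\le C\varepsilon^3$, and $y$ has Lipschitz constant at most $C\varepsilon$. The pair $(v,\lambda)$ is Lipschitz in $(z,p)$ for the norm $\|v\|_{\theta/2}+|\lambda|$. If $p=p_{|z|}$, then $\|v\|_\theta\le C\varepsilon^3$.*

*Proof.* Apply $\mathcal L^{-1}$ and regard (11) as a fixed point problem for $(v,\lambda,z')$. On the set (12) we have $\|w\|_\theta\le C\varepsilon^4$ and
$$w_1=Q(v^2+2v\mathcal P+2\Sigma\mathcal P)+O(\varepsilon^6e^{-\theta\varepsilon|x|}). \tag{13}$$
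For $\vartheta=\theta$ or $\theta/2$, we have $\|\mathcal Iw\|_\vartheta+|\hat w(\omega_\varepsilon)|\le C\varepsilon^{-1}\|w\|_\vartheta$. By (6) and Lemma 6, $\mathcal C$ is $C\eta$-Lipschitz in $(z,z',p)$ for $\|\cdot\|_\theta$. It vanishes when $z=z'$.

Consequently the image of (12) satisfies
$$\|v\|_\theta+|\lambda|\le C(\varrho^2+\eta+\varepsilon)\varepsilon^2,\qquad|z'-z|\le C\varepsilon^3.$$
So (12) is invariant.

For differences, put $\Delta_1=\|\Delta v\|_{\theta/2}+|\Delta\lambda|$ and $\Delta_2=|\Delta z|+|\Delta z'|+|\Delta p|$. The derivative of $w$, and of $w_1$, with respect to $\mathcal P$ is $O(\varepsilon^2e^{-\theta\varepsilon|x|})$. In the weaker norm, this absorbs the factor $1+\varepsilon|x|$ of Lemma 6. Thus
$$\|\Delta w\|_{\theta/2}\le C\varepsilon^2(\Delta_1+\Delta_2),\qquad\|\Delta w_1\|_{\theta/2}\le C\varepsilon^2\big((\varrho+\eta+\varepsilon)\Delta_1+\Delta_2\big).$$
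The images therefore satisfy
$$\Delta_1^{\rm new}\le C(\varrho+\eta+\varepsilon)\Delta_1+C\Delta_2,\qquad|\Delta(z'-z)^{\rm new}|\le C\varepsilon(\Delta_1+\Delta_2).$$
For fixed $(z,p)$, the map is a contraction in the metric $\Delta_1+\varepsilon^{-1/2}|\Delta z'|$, in which (12) is complete. The same inequalities give the Lipschitz bounds.

If $p=p_{|z|}$, then $\mathcal P=2\operatorname{Re}(z\mathbf ee^{i\Omega x})+O(\varepsilon^3(1+\varepsilon|x|))$. One integration by parts against $e^{i\Omega x}$ gives
$$\|\mathcal R(Q\Sigma\mathcal P)\|_\theta+\Big|\varepsilon\!\int\mathcal P\cdot\psi\Big|\le C\varepsilon^3.$$
Now (11) and (13) yield $\|v\|_\theta\le C\varepsilon^3+C(\varrho+\eta)\|v\|_\theta$, which proves the last claim. ∎

**Lemma 8.** *(i) If $|S_p(z)|=|z|$, then $\lambda=0$, so $F$ solves (2).*

*(ii) There is a density $\rho=2+O(\varepsilon)$ on $|z|\le2\eta\varepsilon^2$ such that $\rho(S_p(z))\det DS_p(z)=\rho(z)$ almost everywhere.*

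*Proof.* (i) By (9), $H$ is constant on $P_{z,p}$. By translation invariance, its value depends only on $|z|$ and $p$. At each end, $F$ converges to a periodic wave, and by interpolation so does its derivative. Hence
$$0=H(+\infty)-H(-\infty)=-\varepsilon^2\lambda\int\psi'\cdot F.$$
The integral equals $-2A\varepsilon^2\|\sigma'\|_{L^2}^2+O((\varrho+\eta)\varepsilon^2)$, which is nonzero.

(ii) Let $\rho(z)$ be $W$ evaluated on the derivatives of the periodic solution with respect to $\operatorname{Re}z$ and $\operatorname{Im}z$. By (8), it is independent of $x$. At $x=0$, its first term is $2+O(\varepsilon^2)$. Its double integral is $O(\varepsilon)$, by (6) and the bound $|h_i|\le C\varepsilon^2(1+\varepsilon|x|)$.

By Rademacher's theorem, almost every $z$ is a point of differentiability of $S_p$ with $z\neq0$ and $S_p(z)\ne0$. At such a point, take difference quotients of the solution in the two coordinate directions. Those of $v$ and $w$ are bounded in $\|\cdot\|_{\theta/2}$, and those of $\lambda$ are bounded. Weak-* limits along a subsequence give two solutions of (7) with $p=0$ such that
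$$h_i=n'(F)F_i+\varepsilon^2\lambda_i\psi,\qquad\int F_i\cdot\psi=0.$$
Then (8) gives $W(+\infty)=W(-\infty)$.

At each end, these two solutions differ from the corresponding derivatives of the periodic solution by exponentially decaying terms. Since $W$ is bilinear and antisymmetric, $W(-\infty)=\rho(z)$ and $W(+\infty)=\rho(S_p(z))\det DS_p(z)$. ∎

### Proof of Theorem 1(a) and (b)

Define
$$y_0=y(0,0),\qquad a_\varepsilon=|y_0|/2.$$
Fix $a\le\eta\varepsilon^2$, and put $S=S_{p_a}$ and $\mathbb D=\{|z|<a\}$. Since $|p_a|\le a$,
$$|S(z)-z-y_0|\le C\varepsilon a\qquad(|z|\le a). \tag{14}$$

**Existence.** The map $S$ is bi-Lipschitz. By Lemma 8 and the area formula, $S(\mathbb D)$ and $\mathbb D$ have the same $\rho$-measure. If $a>(1+C\varepsilon)a_\varepsilon$ with $C$ large, then (14) at $z=-y_0/2$ shows that these two sets intersect.

We claim that $|S(z)|-a$ has at least two zeros on $\partial\mathbb D$. Otherwise it has one sign there and is not identically zero.

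- If it is nonpositive, then $S(\overline{\mathbb D})$ is a proper compact subset of $\overline{\mathbb D}$, so it has smaller measure.
- If it is nonnegative, the connected set $\mathbb D$ avoids $\partial S(\mathbb D)$, so $\mathbb D\subset S(\mathbb D)$. Also, $S(\mathbb D)$ contains an open set outside $\overline{\mathbb D}$, so it has larger measure.

Both cases are impossible. By Lemma 8(i) and Proposition 7, each zero gives a nanopteron of amplitude $a$ with error $C\varepsilon^3$.

**Translations.** If $\|F-\Sigma\|_\infty\le C\eta\varepsilon^2$, the function
$$\tau\mapsto\varepsilon^{-1}\int F(x+\tau/\varepsilon)\cdot\psi(x)\,dx$$
is $O(\eta)$-close in $C^1$ to $2A\int\sigma(X+\tau)\sigma'(X)\,dX$. So it has exactly one zero in a fixed neighborhood of $0$, and this zero is $O(\eta)$. Two translates that are both this close to $\Sigma$ differ by a small $\tau$. Since our two solutions are distinct and both satisfy (10), they are not translates of each other.

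**Nonexistence.** Given a nanopteron of amplitude $a$, translate it by $O(\eta/\varepsilon)$ so that $\int F\cdot\psi=0$. Then $F=\Sigma+\mathcal P+v$ with $|z|=|z'|=a$, $p=p_a$ and $\|v\|_\theta\le C\eta\varepsilon^2\le\varrho\varepsilon^2$.

Apply Lemma 4 to the difference between $F$ and each limiting ripple. It shows that $F$ satisfies (7) with $p=p_a$, and that $\zeta-\mathcal Z\to0$ at both ends. Thus (11) holds with $\lambda=0$, and uniqueness gives $z'=S(z)$. By (14), $2a_\varepsilon\le2a+C\varepsilon a$. This proves (b).

**Positions.** Put $r_j(t)=(GF+n(F))_j(x_j-ct)$. Choose $u_0$ with $m_0\ddot u_0=V_0'(r_0)-V_{-1}'(r_{-1})$, and define the other $u_j$ by $u_{j+1}-u_j=r_j$. Then (1) holds.

The two components of $R_a$ have the same mean. Therefore $u_0(t)=v_\pm t+\text{periodic}+o(1)$ as $t\to\pm\infty$, for some constants $v_\pm$. The function $u_{j+2}(t+2/c)-u_j(t)$ is independent of $j$ and affine in $t$. It equals
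$$u_0(t+2/c)-u_0(t)+(r_0+r_1)(t+2/c),$$
which is bounded, so it is constant. Since the mean strain is zero, averaging at each end shows that this constant is $2v_+/c=2v_-/c$.

Subtract $v_+t$ from every $u_j$. Then $u_{j+2}(t+2/c)=u_j(t)$, and $U(x)=u_0(-x/c)$ is bounded and satisfies $U(x+2)-U(x)=r_0+r_1$. On each half-line, remove the mean-zero periodic parts, which are $O(a)$. The right side becomes $2A\varepsilon^2\sigma(\varepsilon x)+O(\varepsilon^3e^{-\theta\varepsilon|x|})$. Summing from $\pm\infty$ gives the formula in (a), up to an additive constant that we subtract. ∎

## 5. The Stokes constant

In §§5–6 we use a norm on $\mathbb C^2$ for which $\Pi_Q$ has norm one. For functions on a half-line, $*$ denotes the componentwise convolution $\int_0^kf(s)g(k-s)\,ds$. We will use the identity
$$\frac{12}{k^2}\int_0^k(k-s)s^{5/2}\,ds=\frac{16}{21}k^{5/2}. \tag{15}$$

Consider the equation
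$$b(k)=M_0(k)N(k)\quad(0<k<\omega),\qquad N=\sum_{l\ge2}Q_lb^{*l},\qquad b(k)=4Ak\mathbf 1+O(k^{5/2})\ \text{ as }k\to0. \tag{16}$$
We show below that it has a unique continuous solution, and that $N$ extends continuously to $\omega$. Define
$$\Theta=\pi\,|\mathbf e_0^*N(\omega)|. \tag{17}$$

Put $b(\omega t)=4A\omega\,\tilde b(t)$ and $\varkappa=4A\omega^2$. Let
$$\mathcal D(t)=\frac{\phi(\omega t)-\phi(\omega)}{\omega^2(1-t^2)}.$$
This is an entire function of $(\omega^2,t^2)$. It is positive for $\omega\ge0$ and $0\le t\le1$, and it equals $2/45$ at $\omega=0$. Define $B_1\in C([0,1];\mathbb C^{2\times2})$ by
$$\Pi+t^2B_1(t)=\frac{\mathcal D(0)}{\mathcal D(t)}B_0(\omega t).$$
Then $N(\omega t)=\varkappa^2\omega^{-1}\tilde N(t)$, and (16) becomes
$$\tilde b=\tilde M\tilde N,\quad\tilde M(t)=\frac{6(\Pi+t^2B_1(t))}{\nu t^2(1-t^2)},\quad\tilde N=\sum_{l\ge2}\varkappa^{l-2}Q_l\tilde b^{*l},\quad\tilde b=t\mathbf 1+O(t^{5/2}). \tag{18}$$

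**Lemma 9.** *For arbitrary $B_1\in C([0,1];\mathbb C^{2\times2})$ and $\varkappa\in\mathbb C$, equation (18) has a unique continuous solution on $[0,1)$. The function $\tilde N$ extends continuously to $t=1$, and $\tilde N(1)$ is holomorphic in $(B_1,\varkappa)$.*

*Proof.* The series converges for bounded $\tilde b$, because the $l$-fold convolution gains a factor $1/(l-1)!$. For $u=\tilde b-t\mathbf 1$, the equation is
$$u(t)=12t^{-2}\Pi_Q\int_0^t(t-s)u(s)\,ds+\text{remainder}.$$
On the unit ball of the norm $\sup_{0<t\le t_0}t^{-5/2}|u(t)|$, the remainder has size and Lipschitz constant $O(t_0^{1/2})$. By (15) we have a contraction for small $t_0=2^{-i}$, locally uniformly in the parameters. The same estimate on any bounded set gives uniqueness near $0$.

Suppose $\tilde b$ is known on $[0,t_1]$, with $t_1\le\frac12$. For $t\le2t_1$, at most one variable in each convolution exceeds $t_1$. So on $[t_1,2t_1]$ the equation is linear:
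$$\tilde N(t)=N^\circ(t)+\int_{t_1}^t\Gamma(t-s)\tilde M(s)\tilde N(s)\,ds.$$
Here $N^\circ$ is the series evaluated at $\tilde b\,1_{[0,t_1]}$, and
$$\Gamma=\sum_{l\ge2}l\varkappa^{l-2}Q_l\operatorname{diag}\big(\tilde b^{*(l-1)}\big)=O(t).$$
The kernel is bounded even when $2t_1=1$, since $(t-s)/(1-s)\le1$. Its Neumann series therefore converges uniformly. Finitely many doublings reach $t=1$, and every step preserves holomorphic dependence. ∎

**Proof of Theorem 2.** Put $m_1=1-\mu$ and $m_2=1+\mu$, so that $\gamma=g_1g_2(1-\mu^2)/4$. Let $\tau_*>0$ solve $g_1g_2(1+\tau_*^2)/4=1/3$. On the connected set
$$\mathcal T=(-1,1)\cup i[0,\tau_*)\subset\mathbb C$$
we have $0<\gamma<1/3$.

Since $\phi'<0$, the function $\omega=\phi^{-1}(\gamma)$ extends holomorphically to a connected neighborhood of $\mathcal T$. We choose this neighborhood so small that $\mathcal D$ has no zero on $[0,1]$. The matrix $B_0(k)=\Pi+O(k^2)$ is entire in $(k,\mu)$. By Lemma 9,
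$$\mathcal S(\mu)=(\Pi+B_1(1))\tilde N(1)$$
is holomorphic on this neighborhood. For real $\mu$, (5) shows that $\mathcal S(\mu)=0$ exactly when $\Theta=0$.

Now let $\mu\to i\tau_*$ in $\mathcal T$. Then $\omega\to0$, $\varkappa\to0$, and $B_1\to0$ uniformly. At $(B_1,\varkappa)=(0,0)$, the solution of (18) is $\tilde b=f\mathbf 1$, where $f$ is real and
$$f(t)=\frac{6\,(f*f)(t)}{t^2(1-t^2)},\qquad f(t)=t+O(t^{5/2}).$$
The function $f$ is positive near $0$, and the equation shows that it has no first zero in $(0,1)$. Thus $(f*f)(1)>0$, and by Lemma 9,
$$\mathcal S(\mu)\to\nu\,(f*f)(1)\,\mathbf 1\ne0.$$
So $\mathcal S$ is not identically zero, and its zeros cannot accumulate in $(-1,1)$.

For the second statement, use $g_1=1-\mu$ and $g_2=1+\mu$ in the same argument. ∎

## 6. Proof of Theorem 1(c)

We solve a problem with the resonance cut off, show that its Fourier transform converges to the solution of (16), and then compare with Proposition 7.

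### 6.1 A weighted algebra

Let $\Lambda\ge5$ and $\varepsilon\Lambda\le1/10$. Until $\Lambda$ is fixed in §6.2, constants are independent of it. Put $k_\varepsilon=\omega_\varepsilon-\varepsilon$ and
$$\langle k\rangle=\frac{|k|+\varepsilon}{1+|k|},\qquad J(k)=\frac{\omega_\varepsilon}{\varepsilon+(k_\varepsilon-|k|)_+},$$
$$Y(k)=\exp\Big(-\frac{\pi|k|}\varepsilon+\Lambda|k|+\frac{(|k|-k_\varepsilon)_+}\varepsilon\Big),\qquad Y_\alpha(k)=\frac{\langle k\rangle^\alpha\,Y(k)}{(1+|k|)^2}.$$
Note that $(\log Y)'\le-2/\varepsilon$ for $k>0$. For real functions $f$ and $\alpha>0$, define
$$[f]_\alpha=\sup_k\frac{|\hat f(k)|+\varepsilon|\partial_k\hat f(k)|}{J(k)Y_\alpha(k)}.$$
These norms are complete and increase with $\alpha$.

We have $JY\le Ce^{-|k|/\varepsilon}$ and $\|f\|_{L^1}^2\le C\|\hat f\|_{L^2}\|\partial_k\hat f\|_{L^2}$. Hence
$$\|f\|_\infty+\varepsilon\|f\|_{L^1}\le C\varepsilon^{7/2}[f]_{5/2}. \tag{19}$$
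From $\hat\Sigma(k)=4\pi Ak\,\mathbf 1/\sinh(\pi k/\varepsilon)$ and the formula for $\mathcal R$, we also get
$$[\Sigma]_\alpha\le C\Lambda^{\alpha-1}\quad(\alpha\le1),\qquad[\mathcal Rf]_\alpha\le C[f]_{\alpha+2}. \tag{20}$$

The next lemma says that taking a product removes the singular factor $J$.

**Lemma 10.** *For $\alpha,\alpha'>0$,*
$$|\widehat{fg}|+\varepsilon|\partial_k\widehat{fg}|\le C_{\alpha,\alpha'}[f]_\alpha[g]_{\alpha'}Y_{\alpha+\alpha'+1}.$$
*Only the undifferentiated part of $[g]_{\alpha'}$ is needed. The part of the convolution in which the two frequencies have opposite signs gains a further factor $(\varepsilon/\langle k\rangle)^{\min(\alpha,\alpha')}$.*

*Proof.* We first show that, for $s\ge s'\ge0$,
$$J(s)J(s')Y(s)Y(s')\le C\frac{\langle s\rangle}{\langle s'\rangle}Y(s+s'). \tag{21}$$
We have $Y(s)Y(s')=e^{-\Delta/\varepsilon}Y(s+s')$, where
$$\Delta=(s+s'-k_\varepsilon)_+-(s-k_\varepsilon)_+-(s'-k_\varepsilon)_+\ge0.$$
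There are three cases.

- If $s\le\frac34\omega_\varepsilon$, both factors $J$ are at most $4$.
- If $s'\le\frac34\omega_\varepsilon<s$, then $J(s')\le4$ and $\langle s\rangle\ge1/C$. Also $s'\le(k_\varepsilon-s)_++\Delta$, so $J(s)\langle s'\rangle\le\omega_\varepsilon(1+\Delta/\varepsilon)$.
- If $s'>\frac34\omega_\varepsilon$, then $\Delta\ge\omega_\varepsilon/2$, while $J\le\omega_\varepsilon/\varepsilon$.

In each case (21) follows.

In the convolution, put the $k$-derivative on $\hat f$. By symmetry it is enough to treat $k=s+s'$ with $|s|\ge|s'|$. By (21), this part is at most $C[f]_\alpha[g]_{\alpha'}Y(k)$ times
$$\int_{|s|\ge|s'|}\frac{\langle s\rangle^{\alpha+1}}{(1+|s|)^2}\,\frac{\langle s'\rangle^{\alpha'-1}}{(1+|s'|)^2}\,e^{-2(|s|+|s'|-|k|)/\varepsilon}\,ds'.$$
For equal signs, $|k|/2\le|s|\le|k|$, and the integral is at most $C\langle k\rangle^{\alpha+\alpha'+1}(1+|k|)^{-2}$.

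For opposite signs, the exponential equals $e^{-4|s'|/\varepsilon}$ and $\langle s\rangle\le\langle k\rangle(1+|s'|/\varepsilon)$. The integral is then at most $C\varepsilon^{\alpha'}\langle k\rangle^{\alpha+1}(1+|k|)^{-2}$. ∎

**Lemma 11.** *If $(v,\lambda)=\mathcal L^{-1}(g,0)$, then $[v]_{5/2}\le C[g]_{5/2}$.*

*Proof.* Let $[g]_{5/2}=1$. By (19) and Lemma 5 with $\vartheta=0$, we have $\|v\|_\infty+|\lambda|\le C\varepsilon^{7/2}$. Since $[\varepsilon^2\mathcal R\psi]_{5/2}\le C\varepsilon^{-7/2}$, we can write $v=g_1+Tv$ with $[g_1]_{5/2}\le C$. Moreover,
$$|\widehat{Tv}|\le C\varepsilon^{-2}\|\Sigma\|_{L^1}\|v\|_\infty\le C\varepsilon^{5/2}.$$
So $\hat v$ is bounded, and for each fixed $K_0$ we have $|\hat v|\le C(K_0)JY_{5/2}$ on $|k|\le K_0\varepsilon$.

For larger frequencies, use
$$\widehat{Tu}(k)=\frac3{k^2+\varepsilon^2}\int\frac{2s}{\sinh(\pi s/\varepsilon)}\,\Pi_Q\hat u(k-s)\,ds,\qquad\frac{2s}{\sinh(\pi s/\varepsilon)}\le4(|s|+\varepsilon)e^{-\pi|s|/\varepsilon}.$$
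Suppose $|\hat u|\le JY_{5/2}$ and $k>K_0\varepsilon$; negative $k$ is symmetric. For $0\le s\le k$ we have
$$J(k-s)\le J(k),\qquad e^{-\pi s/\varepsilon}Y(k-s)\le e^{-\Lambda s}Y(k),\qquad\Big(\frac{1+k}{1+k-s}\Big)^{9/2}\le e^{\Lambda s}.$$
Lemma 10 controls the other values of $s$. Together with (15), this gives
$$\frac{|\widehat{Tu}(k)|}{J(k)Y_{5/2}(k)}\le\frac{12}{k^2}\int_0^k(s+\varepsilon)\Big(\frac{k-s+\varepsilon}{k+\varepsilon}\Big)^{5/2}ds+\frac C{K_0}\le\frac{16}{21}+\frac{C}{K_0}.$$

Fix $K_0$ large. Then $T$, restricted to frequencies $|k|>K_0\varepsilon$, is a contraction in this weighted supremum norm. It is also a contraction in the plain supremum norm of $\hat u$, where its norm is $O(K_0^{-2})$. So the bounded function $\hat v$ is given there by a Neumann series that converges in the weighted norm. Hence $|\hat v|\le CJY_{5/2}$ everywhere.

The bound on $\partial_k\hat v$ now follows from $v=g_1+Tv$, Lemma 10 and (20). ∎

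### 6.2 The cut-off problem

Let $\chi(k)=\chi_0((\omega_\varepsilon-|k|)/\varepsilon)$, where $\chi_0$ is smooth and real, equals $0$ on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. Put $\mathcal B^\flat=\chi M-\mathcal R$. By (4), Cauchy's estimate and the simplicity of the poles $\pm\omega_\varepsilon$,
$$|\mathcal B^\flat|+\varepsilon|\partial_k\mathcal B^\flat|\le CJ.$$

We seek $F^\flat=\Sigma+v$ with
$$\mathcal L(v,\lambda)=\Big(\mathcal R\Big[Qv^2+\sum_{l\ge3}Q_l(F^\flat)^l\Big]+\mathcal B^\flat n(F^\flat),\ 0\Big). \tag{22}$$
On the ball $[v]_{5/2}\le r:=\Lambda^{-1/6}$ we have $[F^\flat]_{5/6}\le Cr$ by (20). Lemma 10 gives
$$[v^2]_{9/2}\le Cr^2,\qquad[(F^\flat)^l]_{9/2}\le(Cr)^l\ \ (l\ge3),\qquad[\mathcal B^\flat(F^\flat)^l]_{5/2}\le(Cr)^l\ \ (l\ge2),$$
along with the corresponding difference estimates. By (20) and Lemma 11, (22) defines a map of size $O(r^2)$ and Lipschitz constant $O(r)$. Fix $\Lambda$ so large that it is a contraction of the ball.

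Put $h^\flat=n(F^\flat)$. The fixed point satisfies $\int F^\flat\cdot\psi=0$ and
$$F^\flat=(\chi M)(D)h^\flat+\varepsilon^2\lambda\mathcal R\psi.$$
Pair this equation with $(h^\flat)'$. The left side gives zero because $n$ is a gradient. The first term on the right gives zero because $\chi M$ is Hermitian. So $\lambda\int\psi'\cdot\mathcal Rh^\flat=0$. Since $\mathcal Rh^\flat=\Sigma+O(\varepsilon^{7/2})$, we conclude that $\lambda=0$.

In summary,
$$\hat F^\flat=\chi M\hat h^\flat,\qquad[F^\flat-\Sigma]_{5/2}\le1,\qquad|\hat h^\flat|+\varepsilon|\partial_k\hat h^\flat|\le CY. \tag{23}$$

### 6.3 Convergence to the Volterra equation

Put
$$b_\varepsilon(k)=\frac{e^{\pi k/\varepsilon}}{2\pi}\hat F^\flat(k),\qquad N_\varepsilon(k)=\frac{e^{\pi k/\varepsilon}}{2\pi}\hat h^\flat(k).$$

**Lemma 12.** *$N_\varepsilon(\omega_\varepsilon)\to N(\omega)$ as $\varepsilon\to0$.*

*Proof.* By (23), $b_\varepsilon=0$ for $k\ge\omega_\varepsilon$, and $|b_\varepsilon|\le C\varepsilon e^{-|k|/\varepsilon}$ for $k<0$. On $[0,\omega_\varepsilon]$,
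$$|b_\varepsilon(k)-4Ak\mathbf 1|\le C\varepsilon+C(k+\varepsilon)^{5/2}J(k). \tag{24}$$
In particular $|b_\varepsilon|\le C(k+\varepsilon)J$ there, and $\|b_\varepsilon\|_{L^1}\le C|\log\varepsilon|$.

Let $l\ge2$, and let $s_1\ge\dots\ge s_l\ge0$ have sum at most $\omega_\varepsilon$. Then $(s_2+\varepsilon)J(s_1)\le C$, and $J(s_i)\le2$ for $i\ge2$. Hence
$$\prod_i|b_\varepsilon(s_i)|\le C^l,\qquad\text{and so}\qquad|b_\varepsilon^{*l}|\le\frac{C^l}{(l-1)!}\ \text{ on }[0,\omega_\varepsilon]. \tag{25}$$

The function $N_\varepsilon$ is the sum over $l$ of $Q_l$ times the $l$-fold convolution of $b_\varepsilon$ over the whole line. By Lemma 10, this series converges geometrically on $[0,\omega_\varepsilon]$, uniformly in $\varepsilon$. For fixed $l$, the terms containing a negative frequency are $O(\varepsilon|\log\varepsilon|^{l-1})$. Therefore
$$N_\varepsilon=\sum_{l\ge2}Q_lb_\varepsilon^{*l}+o(1)\quad\text{uniformly on }[0,\omega_\varepsilon]. \tag{26}$$

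Fix $k_1<\omega$. For each $k\in(0,k_1]$, subtracting (16) from (23) and using (26) gives
$$b_\varepsilon-b=M_0\,\big(\Gamma_\varepsilon*(b_\varepsilon-b)\big)+o(1).$$
Here $\Gamma_\varepsilon$ is obtained by factoring each $b_\varepsilon^{*l}-b^{*l}$. By (24), it satisfies $\Gamma_\varepsilon(k)=8AQk+O(\varepsilon+k^{5/2})$.

Along any sequence $\varepsilon\to0$, put $\Delta(k)=\limsup|b_\varepsilon(k)-b(k)|$. By (4), (24) and Fatou's lemma,
$$\Delta(k)\le Ck^{5/2},\qquad\Delta(k)\le\frac{12+Ck^{3/2}}{k^2}\int_0^k(k-s)\Delta(s)\,ds\qquad(0<k\le k_1).$$
By (15), $\Delta=0$ near $0$. By Gronwall's inequality, $\Delta=0$ on $(0,k_1]$.

Thus $b_\varepsilon\to b$ pointwise and in $L^1_{\rm loc}[0,\omega)$. The integrands defining $b_\varepsilon^{*l}(\omega_\varepsilon)$ therefore converge in measure, and they are bounded by (25). The lemma follows from (26). ∎

### 6.4 Comparison with the exact solution

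Let $\kappa=e^{-\pi\omega/\varepsilon}$ and $g=(1-\chi(D))h^\flat$. Then $\hat g$ is supported in $|k|\ge\omega_\varepsilon-2\varepsilon$, where $\mathcal A$ is bounded. By (23),
$$|\hat g|+\varepsilon|\partial_k\hat g|\le C\kappa e^{-2(|k|-\omega_\varepsilon)/\varepsilon}$$
on this support. As in (19), it follows that $\|g\|_{L^1}+\|\mathcal Ag\|_\infty\le C\kappa$. The Fourier transform of $h^\flat-g$ vanishes near $\pm\omega_\varepsilon$, so
$$F^\flat=\mathcal A(h^\flat-g)+2\operatorname{Re}\big(\mathbf e\,\mathcal I(h^\flat-g)\big). \tag{27}$$

Let $F,v,h,w,\lambda$ now denote the solution of Proposition 7 with $z=p=0$. It satisfies $\|v\|_\theta\le C\varepsilon^3$ and $|\mathcal P|+|\mathcal Z|\le C|y_0|\le C\varepsilon^3$. Put
$$u=F-F^\flat,\qquad\mathcal U=\|u\|_\infty+|\lambda|.$$
Both $F$ and $F^\flat$ equal $\Sigma+O(\varepsilon^3)$, so
$$h-h^\flat=2Q\Sigma u+\varepsilon^2\lambda\psi+O(\varepsilon^3\mathcal U).$$
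With $V=\Sigma+v$, we also have
$$|w-h^\flat|\le C|V||\mathcal P|+C(|V|+|F^\flat|)\,|u-\mathcal P|+\varepsilon^2|\lambda\psi|.$$
Both $V$ and $F^\flat$ have $L^1$ norm $O(\varepsilon)$, the latter by (19). Hence
$$\|w-h^\flat\|_{L^1}\le C\varepsilon(\mathcal U+|y_0|). \tag{28}$$

Subtracting (27) from (7) gives
$$u=\mathcal A(h-h^\flat+g)+2\operatorname{Re}\big(\mathbf e\,[\mathcal Z+\mathcal I(w-h^\flat+g)]\big),\qquad\int u\cdot\psi=0.$$
Since $\|\mathcal If\|_\infty\le C\|f\|_{L^1}$, Lemma 5 with $\vartheta=0$ yields $\mathcal U\le C(\varepsilon\,\mathcal U+|y_0|+\kappa)$. So $\mathcal U\le C(|y_0|+\kappa)$.

Insert this bound and (28) into the second line of (11). The result is
$$y_0=-2\pi i\,e^{-\pi\omega_\varepsilon/\varepsilon}\,\mathbf e^*N_\varepsilon(\omega_\varepsilon)+O\big(\varepsilon(|y_0|+\kappa)\big).$$
Since $\omega_\varepsilon=\omega+O(\varepsilon^2)$, Lemma 12 gives $a_\varepsilon=|y_0|/2=(\Theta+o(1))\kappa$. This completes the proof of Theorem 1. ∎

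## 7. Proof of Corollary 3

Suppose $F$ is such a solution. We show that it decays exponentially. By Lemma 4, $p=0$ and $\zeta(\pm\infty)=0$. Hence $H\equiv0$ in (9). Put
$$F^\sharp(x)=\sup_se^{-\varepsilon|x-s|/4}|F(s)|\le C\varepsilon^2\big(\eta'+e^{-\varepsilon|x|/4}\big).$$
By (2) and interpolation, $|F'(s)|\le C\sup_{|t-s|\le3}|F(t)|$. Therefore $h=n(F)$ satisfies
$$|h(s)|+|h'(s)|\le CF^\sharp(x)^2e^{\varepsilon|x-s|/2}.$$

The $\zeta$-term in $H$ is $\omega_\varepsilon|\zeta|^2+O(|\zeta||h|)$. So $H=0$ and (6) give
$$|\zeta|^2\le C\big((F^\sharp)^3+\varepsilon^{-3}(F^\sharp)^4\big)\le C\varepsilon(F^\sharp)^2.$$
Then (7) gives $|F|\le C(\varepsilon^{-2}F^\sharp+\varepsilon^{1/2})F^\sharp$. Consequently there is a fixed $X_0$ such that, for all small $\eta'$ and $\varepsilon$, we have $|F|\le\frac12F^\sharp$ on $\varepsilon|x|\ge X_0$.

Since $e^{-\varepsilon|x-s|/4}F^\sharp(s)\le F^\sharp(x)$, the supremum defining $F^\sharp(x)$ can be restricted to $\varepsilon|s|\le X_0$. Thus $|F(x)|\le C\varepsilon^2e^{-\varepsilon|x|/4}$. Interpolating with the hypothesis gives
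$$|F-\Sigma|\le C\sqrt{\eta'}\,\varepsilon^2e^{-\varepsilon|x|/8}.$$
For small $\eta'$, $F$ is therefore a nanopteron of amplitude $0$ with $\theta=1/8$. But $\Theta\ne0$ gives $a_\varepsilon>0$, which contradicts Theorem 1(b). ∎
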